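# Exterior algebra blocks in braided finite tensor categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let 𝒞 be a braided finite tensor category in characteristic zero in which tensor products of simple objects are semisimple up to projective summands. We show that one exterior algebra governs the radical series of all non-simple indecomposable projectives, and we compute all Ext groups between simple objects. If 𝒞 is factorisable and pivotal, its principal block is the module category of ΛV⋊Γ for a finite group Γ⊂SL(V) acting freely on V∖{0}. In the tame case this gives an affine ADE classification. We also exhibit a factorisable quasi-Hopf algebra and a Drinfeld double without simple projective modules.

## 1. Introduction

Berger, Gainutdinov and Runkel [BGR] expressed the modified trace on the projective modules of a unimodular pivotal quasi-Hopf algebra through its cointegral. Their example, the symplectic fermion algebra of [FGR], has two simple projective modules, and its other two indecomposable projectives are exterior algebras. To apply such trace formulas more widely one needs to know what projective objects can look like. We ask how much of the symplectic fermion picture is forced by the braiding alone.

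A finite tensor category 𝒞 has the *stable Chevalley property* [OU] if every tensor product of simple objects is the direct sum of a semisimple and a projective object. The non-projective simple objects then span a fusion category 𝒟, whose product is that of 𝒞 with projective summands discarded. Examples are the symplectic fermion and triplet categories. Another is the modular category of Ostrik and Utiralova [OU], which is not even Witt equivalent to a semisimple category. They found, by computations with tilting modules, that its principal block comes from an exterior algebra. We show that this has a general cause.

For a finite group G with a central element z satisfying z²=1, let Rep(G,z) be the symmetric category of representations of G with parity given by z. Write 𝒟′ for the Müger centre of 𝒟, and P_L for the projective cover of L.

**Theorem 1.1.** *Let 𝒞 be a non-semisimple braided finite tensor category with the stable Chevalley property. There are a non-zero finite-dimensional vector space V, a finite group Γ⊂GL(V) containing −1, and a braided embedding Rep(Γ,−1)⊂𝒟′ such that the following hold for all non-projective simple objects L, L′.*

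1. *rad^j P_L / rad^{j+1} P_L ≅ Λ^jV⊗L, the product being taken in 𝒟. The basic algebra of the principal block has associated graded algebra Morita equivalent to ΛV⋊Γ.*
2. *Ext^m(L,L′) ≅ Hom_𝒟(S^mV⊗L, L′), and Ext^•(**1**,**1**) ≅ S^•(V\*)^Γ as graded algebras. In particular, 𝒞 satisfies the finite generation conjecture of [EO], and Ext^m(**1**,**1**)=0 for odd m.*

*Suppose in addition that 𝒞 is factorisable and pivotal. Then:*

3. *𝒟′=Rep(Γ,−1), the group Γ lies in SL(V), and it acts freely on V∖{0}.*
4. *The principal block of 𝒞 is equivalent to (ΛV⋊Γ)-mod.*

So the cohomology ring of such a modular category is always the coordinate ring of an isolated Gorenstein quotient singularity. The category is tame exactly when this singularity is Kleinian (Corollary 4.1).

The closest earlier results are the classifications of triangular Hopf algebras with the ordinary Chevalley property [AEG] and of pointed braided tensor categories [BN]. There the semisimple objects form a tensor subcategory, and one can pass to an associated graded Hopf algebra. This is not possible here, and we work with filtered objects instead. The way we use characteristic zero is modelled on the proof that Ext¹(**1**,**1**)=0 in [EO].

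Theorem 1.1 falls short of a structure theorem for all modular categories: its hypothesis fails for small quantum groups of higher rank. We also do not prove that Γ preserves a symplectic form when dim V>2.

A factorisable pivotal category always contains a simple projective object [GR]. Pivotality can be dropped when the Frobenius–Perron dimension has odd norm [EGNO2]. Proposition 5.1 shows that it cannot be dropped in general.

Section 2 collects what we need about the stable category, and Section 3 studies filtered objects. Theorem 1.1 is proved in Section 4, and Section 5 contains the examples.

The ground field 𝕜 is algebraically closed of characteristic zero.

## 2. The stable category

In Sections 2–4, 𝒞 is as in Theorem 1.1. General facts about finite tensor categories can be found in [EGNO1].

### Split objects

The projective objects of 𝒞 are injective and form a tensor ideal. Dividing out the morphisms which factor through them gives the *stable category*, which is again braided and rigid. For m≥1, the functor Ext^m descends to it.

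Call an object *split* if it is the direct sum of a semisimple and a projective object. Let 𝒟 be the full subcategory of split objects in the stable category. A non-zero map between non-projective simple objects is invertible, so it does not factor through a projective. Hence 𝒟 is a braided fusion category whose simple objects are the non-projective simple objects of 𝒞.

### The object of arrows

Set U = ⊕_L Ext¹(L,**1**)⊗L, where L runs over the simple objects of 𝒟. Choose η∈Ext¹(U,**1**) such that f↦η∘f is a bijection Hom_𝒟(X,U)→Ext¹(X,**1**) for all X∈𝒟. Since **1** is not injective, U≠0. By duality, the map

(2.1)  Hom_𝒟(X,U⊗Y) → Ext¹(X,Y),  f ↦ (η⊗Y)∘f,

is bijective for all X,Y∈𝒟. Here the stable Chevalley property is used: it ensures that X⊗Y\* is split.

**Lemma 2.1.** *The object U lies in 𝒟′.*

*Proof.* Represent η by 0→**1**→E→U→0 and tensor with Y∈𝒟. The monodromy with Y is an automorphism of the resulting sequence, and it is the identity on **1**⊗Y. Hence (η⊗Y)∘c_{Y,U}c_{U,Y}=η⊗Y. By (2.1), c_{Y,U}c_{U,Y}=id in 𝒟. ∎

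By Deligne's theorem [De], the symmetric fusion category 𝒟′ is equivalent to Rep(G,z) for some finite group G. We put

V = U\* ∈ Rep(G,z),

and let Γ be the image of G in GL(V).

The symbols Sym^j and Alt^j denote symmetric and exterior powers with respect to the braiding, while S^j and Λ^j refer to the underlying vector spaces. For a purely odd object, Sym^j=Λ^j and Alt^j=S^j.

## 3. Filtered objects

### The associated graded module

A *filtered object* is an object X∈𝒞 with a finite decreasing filtration X^i whose layers X_i=X^i/X^{i+1} are split. Tensor products of filtered objects are filtered by (X⊗Y)^n=Σ_{i+j=n}X^i⊗Y^j.

By (2.1), the extension

0 → X_{i+1} → X^i/X^{i+2} → X_i → 0

corresponds to a morphism X_i→U⊗X_{i+1} in 𝒟, that is, to a morphism V⊗X_i→X_{i+1}. So gr X=⊕X_i is a graded module in 𝒟 over the tensor algebra T(V). Morphisms which preserve filtrations induce module maps.

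**Lemma 3.1.** *V acts on gr(X⊗Y)=gr X⊗gr Y as the sum of its actions on the two factors.*

*Proof.* Let e and f be the classes of X^i/X^{i+2} and Y^j/Y^{j+2}. Divide the tensor product of these two objects by X_{i+1}⊗Y_{j+1}. The result is an extension of X_i⊗Y_j by (X_{i+1}⊗Y_j)⊕(X_i⊗Y_{j+1}), with class (e⊗Y_j, X_i⊗f). It computes the restriction to X_i⊗Y_j of the class of (X⊗Y)^{i+j}/(X⊗Y)^{i+j+2}.

Naturality of the braiding gives X_i⊗η=(η⊗X_i)∘c_{X_i,U}, and the claim follows. By Lemma 2.1 it does not matter which crossing moves V past gr X. ∎

Call a filtered object *reduced* if its layers have no non-zero projective summands. Morphisms between such layers are the same in 𝒞 and in 𝒟.

**Lemma 3.2.** *Every filtered object X has a reduced quotient X′ with gr X′≅gr X as T(V)-modules.*

*Proof.* Let Q be a projective summand of X_i. Lift it to a subobject Q⊂X^i with Q∩X^{i+1}=0, and give X/Q the image filtration. Its i-th layer is X_i/Q and the other layers are unchanged. So X→X/Q induces isomorphisms in 𝒟 on all layers. Repeat until no projective summand is left. ∎

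### Radicals

For Y⊂X_i, write V·Y⊂X_{i+1} for the image of V⊗Y.

**Lemma 3.3.** *Let X be reduced, and let M⊂X^i have image Y in X_i. Then rad M⊂X^{i+1}, and the image of rad M in X_{i+1} is V·Y.*

*Proof.* The first claim holds because X_i is semisimple.

Let Ỹ=(M+X^{i+1})/X^{i+2}, an extension of Y by X_{i+1}. As X_{i+1} is semisimple, rad Ỹ is the image of rad M. On the other hand, rad Ỹ is the smallest Z⊂X_{i+1} such that the extension of Y by X_{i+1}/Z splits. By (2.1), it splits if and only if V⊗Y→X_{i+1}/Z is zero. ∎

**Corollary 3.4.** *Let ℓ be the Loewy length of 𝒞.*

1. *V^{⊗ℓ} acts as zero on gr X for every filtered object X.*
2. *A reduced filtration is the radical filtration, up to a shift of indices, if and only if gr X is generated in its lowest degree.*

*Proof.* (1) By Lemma 3.2 we may take X reduced. By Lemma 3.3, the image of V^{⊗ℓ}⊗X_i is the image of rad^ℓX^i, which is zero.

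(2) By Lemma 3.3, generation in the lowest degree i₀ means that rad X^i+X^{i+2}=X^{i+1} for all i≥i₀. By descending induction on i, this is equivalent to rad X^i=X^{i+1} for all i≥i₀. ∎

### The exterior algebra

**Proposition 3.5.** *The object V is purely odd. On every gr X, the action of T(V) factors through H:=Sym(V)=ΛV.*

*Proof.* Call W⊂V^{⊗r}, r≥1, *primitive* if it acts on each gr X⊗gr Y as the sum of its actions on the factors. Subobjects of V are primitive by Lemma 3.1. So are subobjects of Alt²V, because the mixed terms in the action of V⊗V factor through id+c_{V,V}.

We claim that a simple, even, primitive W acts as zero on every M=gr X. Otherwise the corresponding morphism W→M⊗M\* is injective, and so is its m-th tensor power.

Consider the action of Sym^mW⊂W^{⊗m} on M^{⊗m}=gr(X^{⊗m}), and take the component which raises the degree of every tensor factor by r. After reordering the factors, this component is m! times the restriction of

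W^{⊗m} → (M⊗M\*)^{⊗m}.

Since W is even, Sym^mW≠0. So V^{⊗rm} acts non-trivially for every m, contradicting Corollary 3.4 (1). This proves the claim.

Now let

(3.1)  0 → V → E → **1** → 0

be the extension which corresponds to the coevaluation **1**→U⊗V under (2.1). The action V⊗**1**→V on gr E is the identity. By the claim, V therefore has no even summand. Then Alt²V is even, and by the claim it acts as zero. ∎

Thus z acts on V as −1. So −1∈Γ, and Rep(Γ,−1) is a braided subcategory of 𝒟′.

## 4. Projective objects and cohomology

We now prove the four parts of Theorem 1.1 in turn.

### Radical layers

*Proof of (1).* A simple projective object forms a block by itself. So the radical filtration of P_L is reduced. By Corollary 3.4 (2) and Proposition 3.5, the action gives a surjection

π: H⊗L → gr P_L.

To see that π is injective in degree m, take E from (3.1), and let Y be a reduced quotient of E^{⊗m}⊗L as in Lemma 3.2. Its layers of degree 0 and m are L and V^{⊗m}⊗L. By Lemma 3.1, the action

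V^{⊗m}⊗Y_0 → Y_m

is the sum of all permutations of the m copies of V. It therefore induces an injection Λ^mV⊗L→Y_m.

Lift P_L→Y_0 to a map P_L→Y. The lift preserves filtrations, since the layers of Y are semisimple. Hence the injection above factors through π, and π is an isomorphism.

Taking leading terms now identifies

Hom(P_L, rad^jP_{L′}) / Hom(P_L, rad^{j+1}P_{L′})

with the space of H-module maps H⊗L→H⊗L′ of degree j. This identification respects composition.

By (2.1), the simple objects in the principal block are the summands of tensor products of V and V\*. As V is faithful, these are all the irreducible representations of Γ. Finally, H-modules in Rep(Γ,−1) are the same as modules over ΛV⋊Γ. ∎

### Cohomology

*Proof of (2).* Consider the Koszul resolution

⋯ → H⊗S²V → H⊗V → H → **1** → 0.

Put Z_0=**1**, and for m≥1 let Z_m be the image of H⊗S^mV. It is generated by S^mV in degree m. Let Ω^mL be the m-th minimal syzygy of L, with its radical filtration indexed from m. We claim that gr Ω^mL≅Z_m⊗L.

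This is clear for m=0. Assume it for m, and let P→Ω^mL be the projective cover. This map is surjective on each term of the radical filtration, and gr P≅H⊗S^mV⊗L by (1). Hence its kernel Ω^{m+1}L, with the induced filtration, has associated graded module Z_{m+1}⊗L. By Corollary 3.4 (2), the induced filtration is the radical filtration. This proves the claim, and therefore

Ext^m(L,L′) = Hom(Ω^mL,L′) ≅ Hom_𝒟(S^mV⊗L,L′).

We have also shown that rad Ω^{m+1}L=Ω^{m+1}L∩rad²P. So every map Ω^{m+1}L→L′ extends to rad P. In other words, every class in Ext¹(Ω^mL,L′) is pulled back from the top of Ω^mL. By induction, Ext^m(L,L′) is spanned by Yoneda products of degree one classes between simple objects.

By (2.1), each such product has the form (η^{⊗m}⊗L′)∘f with f:L→U^{⊗m}⊗L′. Since η has degree one, (η⊗η)∘c_{U,U}=−η⊗η. So η^{⊗m} factors through Alt^mU=S^m(V\*), and we obtain a surjection

Hom_𝒟(L,S^m(V\*)⊗L′) → Ext^m(L,L′).

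It is bijective by comparison of dimensions, and it is compatible with tensor products of classes.

For L=L′=**1** this gives the algebra S^•(V\*)^Γ, which is even because −1∈Γ. This algebra is noetherian and S^•(V\*) is a finite module over it. Hence each Ext^•(L,L′) is finitely generated. Induction on length gives the same for all objects. ∎

### The factorisable case

Let 𝒞 be factorisable and pivotal. Write Gr for Grothendieck rings with coefficients in 𝕜, and let J⊂Gr(𝒞) be spanned by the classes of projective objects. We use the following result of [GR], stated in this form in [EGNO2, (4), (5)]:

> Taking the partial trace over X of the monodromy with X defines an injective algebra map ρ: Gr(𝒞)→End(id_𝒞). The space ρ(J²) is spanned by the block idempotents of the simple projective objects.

*Proof of (3).* Factorisable categories are unimodular [EGNO1, Prop. 8.10.10]. So the socle Λ^{dim V}V of P_**1** is trivial, and Γ⊂SL(V).

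Identify Gr(𝒟′) with the ring of class functions on G. The pivotal dimension is a character of this ring, so it is evaluation at some conjugacy class C. Let x be the characteristic function of G∖C. Let x̃∈Gr(𝒞) be the same linear combination of simple objects.

For a non-projective simple object L, the scalar ρ(x̃)_L can be computed in 𝒟. There the monodromy is trivial, so this scalar is dim x=0. Hence ρ(x̃)^ℓ vanishes on all non-simple blocks. By the quoted result, x̃^ℓ∈J.

Consider the linear map

Gr(𝒞) → Gr(𝒟)/([H])

which fixes the non-projective simple classes and kills the projective simple ones. By (1) it kills J, and so it is a ring homomorphism. Therefore x=x^ℓ lies in [H]·Gr(𝒟). The simple objects outside 𝒟′ span a Gr(𝒟′)-submodule of Gr(𝒟), so in fact x∈[H]·Gr(𝒟′).

The character of H is g↦det_V(1+g). It follows that det_V(1+g)≠0 for all g∉C. As this determinant vanishes at z, we have C={z}. Replacing g by zg gives

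det_V(1−g)≠0  for all g≠1.

So G acts freely on V∖{0}. In particular G=Γ. ∎

*Proof of (4).* Let R be the basic algebra of the principal block, and R₀ its associated graded algebra. By (1) it suffices to show that R≅R₀.

We first compute HH^•(R₀)=HH^•(ΛV⋊Γ). The summand belonging to g∈Γ is the cohomology of S^•(V\*)⊗ΛV. On S^m(V\*)⊗Λ^jV its differential is multiplication by

Σ_i v^i ⊗ (v_i − (−1)^{m+j} g v_i),

where v_i and v^i are dual bases. If (−1)^{m+j}g≠1, then by (3) this is a Koszul differential with no cohomology for m≥1. Taking Γ-invariants removes the terms with m+j odd. Therefore

(4.1)  HH^m(R₀) = HH^m(ΛV)^Γ = (S^m(V\*)⊗ΛV)^Γ  for m≥1.

Here S^m(V\*)⊗Λ^jV has internal degree j−m. Invariant cochains preserve parity, so they are cochains of the supercommutative algebra ΛV. Hence the Gerstenhaber bracket on (4.1) is the Schouten bracket. In particular, the bracket with a∈S^•(V\*)^Γ is, up to sign, contraction with da.

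Split the radical filtration of R over a maximal semisimple subalgebra, and use reduced Hochschild cochains relative to this subalgebra. The product of R becomes

μ_0+μ_r+μ_{r+1}+⋯,

where μ_0 is the product of R₀ and μ_i raises the internal degree by i. Suppose R≇R₀, and choose the splitting with r≥1 maximal. Then μ_r is a cocycle of R₀ but not a coboundary. It defines a non-zero class

μ ∈ (S²(V\*)⊗Λ^{r+2}V)^Γ.

Let m>0. By (4.1), HH^m(R₀) vanishes in internal degrees below −m. So every class in HH^m(R) has a representative y=y_0+y_1+⋯ with y_i of internal degree i−m. Its leading term defines a class [y_0]∈S^m(V\*)^Γ.

If [y_0]=0, we may arrange that y_0=0. Then y takes values in rad R, and it acts as zero on the simple object **1**. Thus the action of y in Ext^m(**1**,**1**) depends only on [y_0].

On the other hand, every element of Ext^m(**1**,**1**) is the action of a Hochschild class, obtained by tensoring a Yoneda extension with the identity functor. By (2), dim Ext^m(**1**,**1**)=dim S^m(V\*)^Γ. So every a∈S^m(V\*)^Γ occurs as some [y_0].

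In internal degree r−m, the cocycle equation for y reads

[μ_0,y_r]+[μ_r,y_0]=0.

Thus contraction with da kills μ for every invariant polynomial a. These differentials span the cotangent space at a general point of V. Hence μ=0, a contradiction. ∎

### Representation type

**Corollary 4.1.** *The category 𝒞 has finite representation type if dim V=1, is tame if dim V=2, and is wild if dim V≥3. If 𝒞 is factorisable and not wild, its principal block is (Λ𝕜²⋊Γ)-mod for a finite subgroup Γ⊂SL₂(𝕜) containing −1. The Ext quiver of this block is the affine ADE McKay quiver of Γ.*

*Proof.* By (2.1), the Ext quiver of the non-simple blocks is the fusion graph of V on 𝒟. The Frobenius–Perron dimensions in 𝒟 give a positive eigenvector, with eigenvalue dim V, for the graph underlying the separated quiver. Its components are therefore Dynkin, Euclidean or neither, according as dim V is 1, 2 or larger.

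This determines the representation type of the quotient by the square of the radical [ARS, Sec. X.2]. For dim V≤2, part (1) shows that every non-projective indecomposable object is a module over that quotient. The first claim follows.

If 𝒞 is factorisable, it is unimodular, so −1∈Γ⊂SL(V) and dim V is even. For dim V=2 the radical has cube zero. The basic algebra is then isomorphic to its associated graded algebra, and (1) applies. ∎

## 5. Examples

In this section 𝕜=ℂ.

### Symplectic fermions and their relatives

The algebra Q(N,β) of [FGR, BGR] has two non-projective simple modules, **1** and Π, both one-dimensional. Here V=Π^{⊕2N} and Γ={±1}.

Let 𝒯_p be the modular category of the triplet quasi-Hopf algebra [CGR], of dimension 2p³. Its simple objects are X_s^± for 1≤s≤p, and the projective ones among them are X_p^±. It has the stable Chevalley property, with V=(X_{p−1}^−)^{⊕2} and Γ={±1}.

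For the modular category of [OU], dim V=2 and Γ is the quaternion group of order 8.

### Absence of simple projective objects

**Proposition 5.1.**

1. *There is a 32-dimensional factorisable quasi-Hopf algebra with exactly two simple modules, neither of them projective.*
2. *There is a 128-dimensional pointed Hopf algebra whose Drinfeld double has no simple projective module.*

*Proof.* (1) In 𝒯_4, the invertible object X_1^− has order two and self-braiding i⁴=1. Its monodromy with X_s^± is (−1)^{s−1}. So **1**⊕X_1^− is a connected commutative separable algebra, and its category of local modules is non-degenerate [SY].

This category is the de-equivariantisation of the centraliser of X_1^−, whose simple objects are X_1^± and X_3^±. Tensoring with X_1^− exchanges the two signs. So there are two simple local modules, of Frobenius–Perron dimensions 1 and 3, and neither is projective. The category is integral of dimension 128/4=32, and hence comes from a quasi-Hopf algebra.

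(2) Let ⟨g₁⟩×⟨g₂⟩=ℤ/4×ℤ/2. Define characters by χ₁(g₁)=i, χ₂(g₂)=−1 and χ₁(g₂)=χ₂(g₁)=1. Put g₃=g₁²g₂ and χ₃=χ₁²χ₂. Then χ_j(g_k)χ_k(g_j)=1 for j≠k. The numbers q_j=χ_j(g_j) are i, −1, −1, of orders N_j=4, 2, 2.

Let K be the bosonisation of the quantum linear space with these data and generators x₁, x₂, x₃. It has dimension 8·16=128. The double D(K) contains dual generators y_j and group-like elements z_j=g_jχ_j^{±1}, where the sign depends only on conventions. They satisfy

z_j^{N_j}=1,  z₁²z₂z₃=1.

Every simple D(K)-module is a quotient of a 16-dimensional Verma module. The latter is generated by a vector v of some weight λ which is killed by all y_j. A projective module is free over the local algebra generated by the x_j. So a simple projective module would be a simple Verma module.

Let 1≤m<N_j. The vector x_j^m v is killed by y_k for k≠j. The usual rank one computation shows that y_jx_j^m v is a non-zero multiple of

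(1−q_j^{±(m−1)}λ(z_j)) x_j^{m−1}v.

Simplicity requires all these coefficients to be non-zero. As λ(z_j) is an N_j-th root of unity, this forces λ(z_j)=q_j^{±1}. Then λ(z₁²z₂z₃)=(−1)³≠1, a contradiction. ∎

By [GR], neither example admits a pivotal structure. Non-pivotal Drinfeld doubles of quantum linear spaces were found earlier by Halbig [Ha].
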